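# A polynomial version of Bender's theorem for all finite transitive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite transitive permutation group of degree $n$ whose point stabilizer contains a Klein four-group. Let $f$ be the largest number of fixed points of an involution. We prove that either $n\le f^C$ for an absolute constant $C$, or the action is an $f$-fold cover of the natural 2-transitive action of a group with socle $\mathrm{SL}_2(q)$, $\mathrm{Sz}(q)$ or $\mathrm{PSU}_3(q)$, with $q$ even. The case $f=1$ is Bender's theorem on strongly embedded subgroups. We also prove a structure theorem for the remaining stabilizers of even order. The main tools are a classification-free polynomial Brauer–Fowler inequality and an approximate Brauer–Wielandt formula valid for every finite group.

## 1. Introduction

For a finite permutation group $G$, let $\operatorname{ifix}(G)$ be the largest number of fixed points of an involution. The basic problem is to describe the transitive groups for which this number is positive but small compared with the degree $n$.

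### Previous results

*Small values.* Bender [Be] classified the transitive groups with $\operatorname{ifix}(G)=1$. Either the Sylow 2-subgroups are cyclic or generalized quaternion, or the socle is a **Bender group** in its natural 2-transitive action. The Bender groups are $\mathrm{SL}_2(q)$, $\mathrm{Sz}(q)$ and $\mathrm{PSU}_3(q)$ with $q\ge4$ even, of degrees $q+1$, $q^2+1$ and $q^3+1$. Hering [He], Rowlinson [Row] and Ronse [Ron] treated further small values, up to 15, under various hypotheses. For transitive groups in which all non-identity elements have few fixed points, the classification has recently reached four fixed points [BHMMW].

*Primitive groups.* Liebeck and Shalev [LS] proved that, with listed exceptions, the socle of an almost simple primitive group contains an involution fixing at least $n^{1/6}$ points. Burness and Thomas [BT] obtained the sharp exponent $1/3$ for exceptional socles and determined the cases below $n^{4/9}$. See [BC, Co] for other socles. These proofs work through the maximal subgroups of almost simple groups, and do not apply to general transitive groups.

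*Centralizers.* Let $m$ be the largest order of an involution centralizer in $G$. Brauer and Fowler [BF] proved that $|G|<m^3$ if $G$ has more than one class of involutions. For simple groups with one class their bound is factorial. Using the classification of finite simple groups (CFSG), Guralnick and Robinson [GR] proved that $|G:F(G)|<|C_G(t)|^4$ for every involution $t$.

### New results

Our main theorem covers all transitive groups and all positive values of $\operatorname{ifix}(G)$.

**Theorem A.** *There is an absolute constant $C$ with the following property. Let $G$ be a transitive permutation group of degree $n$ whose point stabilizer $H$ has even order, and put $f=\operatorname{ifix}(G)$. Then one of the following holds.*

1. *$n\le f^C$.*
2. *The non-empty fixed point sets of involutions form a system of blocks of size $f$. On these blocks $G$ induces a 2-transitive group whose socle is a Bender group in its natural action.*
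3. *The Sylow 2-subgroups of $H$ are cyclic or generalized quaternion. Moreover, the product of the orders of the non-abelian composition factors of $G$, other than $\mathrm{PSL}_2(q)$, $\mathrm{PSL}_3(q)$ and $\mathrm{PSU}_3(q)$ with $q$ odd, is at most $(2f)^C$.*

Thus for each $f$, all but finitely many transitive groups with $\operatorname{ifix}(G)=f$ and a four-group in the stabilizer are as in (2). Also, a non-abelian simple group other than $\mathrm{PSL}_2(q)$, $\mathrm{PSL}_3(q)$, $\mathrm{PSU}_3(q)$, $\mathrm{Sz}(q)$ satisfies $n\le(2f)^C$ in every transitive action with stabilizer of even order.

Throughout, $V=\{1,t_1,t_2,t_3\}$ is a four-group, and $k_2$ denotes the 2-part of an integer $k$. Actions of $V$ on groups are by automorphisms and need not be faithful. The proof of Theorem A rests on three further results.

**Theorem B.** *If $V$ acts on a finite group $X$, then*
$$|X|\le |C_X(t_1)|^3\,|C_X(t_2)|^3\,|C_X(t_3)|.$$

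The proof is elementary. It gives $|G|\le m^7$ for every finite group containing a four-group. To my knowledge, this is the first polynomial Brauer–Fowler bound for simple groups with one class of involutions that does not use CFSG.

If $V$ acts on $X$, put
$$\beta(X)=\frac{|X|\,|C_X(V)|^2}{|C_X(t_1)|\,|C_X(t_2)|\,|C_X(t_3)|}.$$
The Brauer–Wielandt formula [Wi] says that $\beta(X)=1$ when $|X|$ is odd.

**Theorem C.** *There is an absolute constant $c$ such that $|X|_2^{-c}\le\beta(X)\le|X|_2^{c}$ for every action of $V$ on a finite group $X$.*

The next result extends the exponent $1/3$ of [BT] to non-maximal stabilizers containing a four-group, in odd characteristic.

**Theorem D.** *Let $V$ act on a simple group $T$ of Lie type of untwisted rank $r$ in odd characteristic, and let $D\le T$ be $V$-invariant. Then*
$$|T:D|\le c(r)\prod_{i=1}^3|C_T(t_i):C_D(t_i)|,$$
*where $c(r)$ depends only on $r$. In particular, in any transitive action of $T$ of degree $n$, every four-group fixing a point contains an involution with at least $(n/c(r))^{1/3}$ fixed points.*

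### Examples and limitations

- Case (2) occurs for every $f$ and every Bender group $T$. Take $T\times C_f$ acting on the product of the natural and regular actions.
- The three families excluded in (3) all occur with $f=2$. Take $\mathrm{PSL}_2(q)$ on the projective line, with $q\equiv1\pmod 4$. In $\mathrm{PSL}_3(q)$ with $q\equiv3\pmod4$, and in $\mathrm{PSU}_3(q)$ with $q\equiv1\pmod4$, take $H$ to be the subgroup of index 2 in an involution centralizer.
- The exponent $1/3$ in Theorem D is best possible, as $\mathrm{PSL}_3(q)$ acting on flags shows.
- The exponent $1/3$ fails for general transitive groups. For $q\ge4$ even, let $\mathrm{SL}_2(q)^2$ act on the cosets of a diagonally embedded Borel subgroup. Then $f=q$ and $n=q(q^2-1)(q+1)$, so $C\ge4$.

I have not computed $C$. For almost simple primitive groups the exponents in [LS, BT, BC] are better than this proof gives. Theorems A and C use CFSG.

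All constants implied by $O(\cdot)$ are absolute.

## 2. Elementary arguments

### Proof of Theorem B

Put $m_i=|C_X(t_i)|$ and
$$A_i=\{x\in X: x^{t_i}=x^{-1},\ |x^X|\le 2m_i^2\}.$$
We first show, by the counting method of [BF], that $|A_i|\ge|X|/(2m_i)$.

In $X\rtimes V$ let $K=t_i^X$, so that $|K|=|X|/m_i$. If $s,s'\in K$ and $ss'=x$, then $x\in X$ and $s$ inverts $x$. Hence each $x$ arises from at most $|C_X(x)|$ pairs $(s,s')$. So at most $|X|^2/(2m_i^2)=|K|^2/2$ pairs have $|(ss')^X|>2m_i^2$. Since $X$ is transitive on $K$, at least half of the elements $s'\in K$ satisfy $t_is'\in A_i$, as required.

Now consider the map
$$A_1\times A_2\to X\times X,\qquad (x,y)\mapsto(xy,yx).$$
The elements $xy$ and $yx$ are conjugate, and their class has size at most $|x^X||y^X|\le4m_1^2m_2^2$. So the image has size at most $4m_1^2m_2^2|X|$.

Suppose that $(x,y)$ and $(x',y')$ have the same image, and put $w=x^{-1}x'=yy'^{-1}$. Using $yx=y'x'$, we get
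$$w^{t_1}=xx'^{-1}=y^{-1}y'=w^{t_2}.$$
Thus $w\in C_X(t_3)$. Given $(x,y)$, the element $w$ determines $(x',y')$, so each fibre has size at most $m_3$. Therefore
$$|X|\le16\,m_1^3m_2^3m_3.$$
To remove the factor 16, apply this to the direct power $X^k$, take $k$-th roots, and let $k\to\infty$. ∎

### Consequences for permutation groups

Call an action of a group, faithful or not, **$f$-bounded** if every involution of the group fixes at most $f$ points. This property passes to subgroups and their orbits.

Suppose $G$ acts transitively and $f$-boundedly, with degree $n$ and stabilizer $H$. For an involution $t\in H$ we have
$$\operatorname{fix}(t)=\frac{n\,|t^G\cap H|}{|t^G|},\qquad\text{so}\qquad n\le f\,|t^G|. \tag{2.1}$$
Since $C_G(t)$ permutes the fixed points of $t$,
$$|Y:Y\cap H|\le f\quad\text{for every } Y\le C_G(t). \tag{2.2}$$
A subgroup whose order does not divide $n$ is not semiregular. Hence
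$$\text{every 2-subgroup of order}>n_2\text{ contains an involution with a fixed point.} \tag{2.3}$$

**Lemma 2.1.** *Suppose in addition that $V\le H$, and let $N\trianglelefteq G$.*

(a) *$n_2\le f^8$.*

(b) *If $|N\cap H|$ is odd, then $|N|_2\le f^8$ and the action of $G/N$ on the $N$-orbits is $f^9$-bounded.*

(c) *If $|N\cap H|$ is even, then $N$ has at most $2f^9$ orbits.*

*Proof.* (a) Choose Sylow 2-subgroups $S$ of $H$ and $P$ of $G$ with $V\le S\le P$. Then $P$ has an orbit of length $n_2$ with stabilizer $S$. Let $R\trianglelefteq P$ be maximal subject to $R\cap S=1$. By (2.2), $|C_R(t_i)|\le f$ for each $i$, so $|R|\le f^7$ by Theorem B.

Choose $R_1\trianglelefteq P$ containing $R$ with index 2. By maximality, $R_1\cap S$ contains an involution $s$, and $s^P\subseteq R_1\setminus R$. Applying (2.1) to $P$ gives $n_2\le f|R|\le f^8$.

(b) The index $|N:N\cap H|$ divides $n$, so $|N|_2\le n_2$. Let $L/N\le G/N$ have order 2, and let $P$ be a Sylow 2-subgroup of $L$. Suppose $L$ fixes an $N$-orbit $\Delta$, and let $\delta\in\Delta$. Then $|L_\delta:N_\delta|=2$ and $|N_\delta|$ is odd, so $L_\delta\setminus N$ contains an involution. Some $L$-conjugate of it lies in $P\setminus N$ and fixes a point of $\Delta$. Since $|P\setminus N|=|N|_2$, there are at most $f|N|_2$ such orbits $\Delta$.

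(c) The $N$-orbits have a common length $k$ dividing $n$, and $N$ has a subgroup $R$ of order $2k_2$. By (2.3), each $N$-orbit contains a fixed point of an involution of $R$. So there are at most $f|R|\le2f^9$ orbits. ∎

## 3. The Brauer–Wielandt formula for arbitrary groups

We will use the trivial bounds
$$|X|^{-2}\le\beta(X)\le|X|. \tag{3.1}$$
If $V$ acts linearly on a vector space $W$ in odd characteristic, its four weight spaces show that
$$\dim W+2\dim W^V=\sum_i\dim W^{t_i}. \tag{3.2}$$
Also $\beta(X)=1$ whenever some $t_i$ acts trivially on $X$.

**Lemma 3.1.** *If $V$ acts on a simple group $T$ of Lie type of untwisted rank $r$ in odd characteristic $p$, then $|\log\beta(T)|=O(r)$.*

*Proof.* We may assume that $V\le\operatorname{Aut}(T)$, and by (3.1) we may ignore finitely many groups. Write $T=O^{p'}(\mathbf G^F)$, where $\mathbf G$ is a simple adjoint algebraic group and $F$ is a Steinberg endomorphism. We use three standard facts.

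(i) Let $\operatorname{Aut}_0$ be the group of algebraic automorphisms of $\mathbf G$, and let $\operatorname{Aut}_1$ be the group generated by its bijective endomorphisms. Then $\operatorname{Aut}_1/\operatorname{Aut}_0\cong\mathbb Z$, and the elements with positive image are the Steinberg endomorphisms. Restriction maps $C_{\operatorname{Aut}_1}(F)$ onto $\operatorname{Aut}(T)$ with kernel $\langle F\rangle$ [GLS, §§1.15, 2.5].

(ii) Let $a$ be an automorphism with $a^2=1$ of a connected reductive group $\mathbf K$ of rank at most $r$ in odd characteristic. Then $(\mathbf K^a)^\circ$ is reductive, has Lie algebra $\operatorname{Lie}(\mathbf K)^a$, and has index at most $2^r$ in $\mathbf K^a$ [Ri].

(iii) Let $\sigma$ be a Steinberg endomorphism of $\mathbf G$. Define $q_\sigma\ge\sqrt3$ by requiring that some power $\sigma^j$ be a Frobenius map over the field of order $q_\sigma^j$. For a $\sigma$-stable connected reductive subgroup $\mathbf K$,
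$$|\mathbf K^\sigma|=q_\sigma^{\dim\mathbf K}\prod_{j=1}^{\operatorname{rank}\mathbf K}(1-\epsilon_jq_\sigma^{-d_j}),$$
where $|\epsilon_j|=1$ and $d_j\ge1$ [Ca, §2.9].

Write $x\approx y$ for $|\log(x/y)|=O(r)$, and put $q=q_F$. Since $|\mathbf G^F:T|\le r+1$, it suffices to prove that $\beta(\mathbf G^F)\approx1$.

Let $\widetilde V$ be the preimage of $V$ under the map in (i), and put $V_0=\widetilde V\cap\operatorname{Aut}_0$. Then $V_0$ embeds in $V$ with cyclic quotient, so $|V_0|$ is 4 or 2.

Suppose $|V_0|=4$. Then $V$ acts algebraically on $\mathbf G$ and commutes with $F$. Applying (ii) at most twice, and then (iii), gives
$$|C_{\mathbf G^F}(A)|\approx q^{\dim\operatorname{Lie}(\mathbf G)^A}\qquad\text{for all }A\le V.$$
The result follows from (3.2).

Suppose $V_0=\langle a\rangle$ has order 2. Then $\widetilde V=\langle a\rangle\times\langle\sigma\rangle$ for a Steinberg endomorphism $\sigma$. We have $\sigma^2\in\langle F\rangle$, and the image of $\langle F\rangle$ in $\widetilde V/V_0$ has index 2. So $\sigma^2=F$. The involutions of $V$ are induced by $a$, $\sigma$ and $\sigma a$. By (ii) and (iii),
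$$|\mathbf G^\sigma|\,|\mathbf G^{\sigma a}|\approx|\mathbf G^F|,\qquad |(\mathbf G^a)^\sigma|^2\approx|(\mathbf G^a)^F|.$$
Again $\beta(\mathbf G^F)\approx1$. ∎

### Proof of Theorem C

*Step 1: non-abelian simple groups $T$.* If $T$ is sporadic or of Lie type in characteristic 2, then $|T|\le|T|_2^{O(1)}$ and (3.1) suffices. In odd characteristic the order formulas give $r=O(\log|T|_2)$, and Lemma 3.1 suffices.

Let $T=A_m$. We may assume that $m\ge7$ and $V\le S_m$. Suppose $V$ has $a$ fixed points, $b_i$ orbits of length 2 with kernel $\langle t_i\rangle$, and $e$ regular orbits. For $\{i,j,k\}=\{1,2,3\}$, the element $t_i$ has $a+2b_i$ fixed points and $b_j+b_k+2e$ transpositions.

Put $b=b_1!\,b_2!\,b_3!$. Since $x!\,y!\le(x+y)!\le2^{x+y}x!\,y!$, the numbers
$$|T|,\qquad |C_T(V)|,\qquad \prod_i|C_T(t_i)|$$
agree, up to factors $2^{\pm O(m)}$, with
$$a!\,b^2(e!)^4,\qquad a!\,b\,e!,\qquad (a!)^3b^4(e!)^6$$
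respectively. Hence $|\log\beta(T)|=O(m)=O(\log|T|_2)$.

*Step 2: groups $M\neq1$ with no proper non-trivial $V$-invariant normal subgroup.* If $M$ is elementary abelian, use (3.1) when $|M|$ is even and (3.2) when it is odd. Otherwise $M=T^k$, where $V$ permutes the $k\in\{1,2,4\}$ simple factors transitively. The case $k=1$ is Step 1.

If $k=4$, then $|C_M(t_i)|=|T|^2$ and $|C_M(V)|=|T|$. If $k=2$ and $t_1$ normalizes both factors, put $u=|C_T(t_1)|$. Then the centralizers of $t_1,t_2,t_3,V$ have orders $u^2,|T|,|T|,u$. In both cases $\beta(M)=1$.

So there is an absolute constant $c_0$ with $|\log\beta(M)|\le c_0\log|M|_2$ for all such $M$.

*Step 3: extensions.* Let $M$ be a minimal $V$-invariant normal subgroup of $X$, and let $A\le V$. The preimage $Y$ of $C_{X/M}(A)$ permutes the $M$-classes of complements to $M$ in $M\rtimes A$. The stabilizer of the class of $A$ is $MC_X(A)$.

Every complement is $M$-conjugate into a fixed Sylow 2-subgroup of $M\rtimes A$, and $A$ has at most two generators. So there are at most $|M|_2^2$ classes. Hence
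$$1\le\frac{|C_M(A)|\,|C_{X/M}(A)|}{|C_X(A)|}=|Y:MC_X(A)|\le|M|_2^2.$$
It follows that
$$|\log\beta(X)-\log\beta(M)-\log\beta(X/M)|\le6\log|M|_2.$$
Induction on $|X|$ proves the theorem with $c=c_0+6$. ∎

For a $V$-invariant subgroup $D\le X$, the definition of $\beta$ gives
$$|X:D|\le\frac{\beta(X)}{\beta(D)}\prod_i|C_X(t_i):C_D(t_i)|. \tag{3.3}$$
Together with (2.2) and Theorem C, this yields the following.

**Corollary 3.2.** *Suppose $G$ acts $f$-boundedly and $V$ lies in a point stabilizer $H$. If $V$ normalizes $X\le G$, then $|X:X\cap H|\le|X|_2^{2c}f^3$.*

## 4. Odd characteristic

**Lemma 4.1.** *Let $k$ be an algebraically closed field of odd characteristic. If $V\le\mathrm{GL}_d(k)$ normalizes a finite subgroup $D$, then $\beta(D)\ge\delta(d)$, where $\delta(d)>0$ depends only on $d$.*

*Proof.* Decompose $\mathrm M_d(k)=W_0\oplus W_1\oplus W_2\oplus W_3$ into weight spaces for conjugation by $V$. Here $W_0$ is the fixed space of $V$, and $W_0\oplus W_i$ is that of $t_i$. The centralizers $\mathbf C_0$ of $V$ and $\mathbf C_i$ of $t_i$ in $\mathrm{GL}_d(k)$ are open subsets of these fixed spaces. Consider
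$$\mu:\mathbf C_1\times\mathbf C_2\times\mathbf C_3\to\mathrm{GL}_d(k),\qquad(x,y,z)\mapsto xyz.$$
Its differential at $(1,1,1)$ is surjective. So some $d^2\times d^2$ minor $\varphi$ of its Jacobian is non-zero there. This minor is a polynomial of degree at most $2d^2$ in at most $3d^2$ variables.

Put $\Gamma=\prod_iC_D(t_i)$ and $\Gamma^*=\{\gamma\in\Gamma:\varphi(\gamma)\ne0\}$. The left translates of $\varphi$ by $\Gamma$ span a space of dimension at most some $M(d)$. They have no common zero on $\Gamma$, so neither does a basis chosen from among them. Thus at most $M(d)$ translates of $\Gamma^*$ cover $\Gamma$, and
$$|\Gamma|\le M(d)\,|\Gamma^*|.$$

The connected group $\mathbf C_0\times\mathbf C_0$ acts freely on each fibre of $\mu$ by
$$(x,y,z)\mapsto(xa,\ a^{-1}yb,\ b^{-1}z).$$
Its orbits all have dimension $2\dim W_0$, so they are closed. At a point $\gamma\in\Gamma^*$ the fibre is smooth of this same dimension. Hence the orbit of $\gamma$ is an irreducible component of the fibre.

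A fibre is defined by $d^2$ cubic equations, so by Bézout's inequality it has at most $3^{d^2}$ components. If two points of $\Gamma$ differ by $(a,b)$, then $a,b\in C_D(V)$. Since $\mu(\Gamma)\subseteq D$, we obtain
$$|\Gamma^*|\le3^{d^2}|D|\,|C_D(V)|^2.$$
So we may take $\delta(d)=(3^{d^2}M(d))^{-1}$. ∎

**Proof of Theorem D.** Inducing the adjoint representation of $T$ embeds $T\rtimes V$ in $\mathrm{GL}_d(k)$, with $d$ bounded in terms of $r$. Apply Lemma 3.1 to $T$, Lemma 4.1 to $D$, and then (3.3). ∎

## 5. Simple normal subgroups

We recall the structure of a Bender group $T$ with parameter $q$. Let $U$ be a Sylow 2-subgroup, $B=N_T(U)$ and $Z=Z(U)$.

- There are $|U|+1$ Sylow 2-subgroups. They intersect trivially in pairs, and $U$ permutes the others regularly.
- $Z$ is elementary abelian of order $q$ and contains all involutions of $B$.
- $B$ is solvable and acts on $Z$ as $\mathbb F_q^\times$ acts on $\mathbb F_q$.

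In particular, $T$ has a single class of involutions, of size $(|U|+1)(q-1)$.

**Proposition 5.1.** *Let $h\ge2$. Suppose $G$ acts transitively and $h$-boundedly, with degree $n$ and stabilizer $H\ge V$, and suppose $n_2\le h$. Let $T$ be a non-abelian simple normal subgroup of $G$, and put $D=T\cap H$. Then either $|T:D|\le h^{O(1)}$, or $T$ is a Bender group and, for some choice of $U$, we have $D\le B$ and $|B:D|\le2h^2$.*

*Proof.* Fix a large absolute constant $d_0$, and then a sufficiently large absolute constant $A$. If $|T|_2\le h^A$, we are done by Corollary 3.2. So assume
$$|T|_2>h^A. \tag{5.1}$$
This excludes any prescribed finite set of groups, including the sporadic groups. Since $|T:D|_2\le h$, the order of $D$ is even.

We work with the $h$-bounded action of $T$ on the cosets of $D$. Only Case 3 uses $V$, so in the other cases we may replace $D$ by a conjugate.

**Case 1: $T=A_m$.** Here (5.1) gives $h<2^{m/A}$, and $m$ is large. Put $j=\lfloor m/2\rfloor$ and $l=m-j$. Since $|A_j|_2>h$, by (2.3) we may assume that $D$ contains an involution of $A_j$. By (2.2), $D$ meets the complementary group $A_l$ in a subgroup of index at most $h<\binom{l}{\lfloor l/4\rfloor}$.

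For large $l$, a subgroup of $A_l$ of index less than $\binom{l}{\lfloor l/4\rfloor}$ contains the pointwise stabilizer of a set of fewer than $l/4$ points [DM, Theorem 5.2A]. So $D$ contains a double transposition, and (2.1) gives $|T:D|\le hm^4$. This suffices if $m-4\le h$.

If $m-4>h$, then $A_{m-4}$ has no proper subgroup of index at most $h$. By (2.2), whenever $D$ contains a double transposition, it contains all those disjoint from it. The disjointness graph is connected, so $D=T$.

**Case 2: $T$ is classical over $\mathbb F_q$, with natural module of dimension $d>d_0$.** Partition a standard basis so that the natural module is $W_1\oplus\dots\oplus W_5$ with each $\dim W_i\ge d/6$. If there is a form, keep hyperbolic pairs together and put the anisotropic part in $W_5$.

Let $L_{ij}\le T$ be the image of the corresponding quasisimple classical group on $W_i\oplus W_j$. These ten groups generate $T$, since each standard root subgroup lies in one of them. The groups $L_{ij}$ and $L_{kl}$ commute when $\{i,j\}\cap\{k,l\}=\emptyset$.

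By the order formulas, $\log|T|_2$ is within constant factors of $d^2\log q$ if $q$ is even, and of $d\log\big((q^2-1)_2\big)$ if $q$ is odd. The same applies to the $L_{ij}$. Using also the minimal permutation degrees [KL, Table 5.2.A], we find an absolute $\varepsilon>0$ such that:

- $|L_{ij}|_2\ge|T|_2^\varepsilon$;
- every proper subgroup of $L_{ij}$ has index at least $q^{\varepsilon d}$.

By (5.1) and (2.3), we may assume that $|L_{12}\cap D|$ is even.

Suppose $h<q^{\varepsilon d}$. If $|L_{ij}\cap D|$ is even, then (2.2) gives $L_{kl}\le D$ for every pair $\{k,l\}$ disjoint from $\{i,j\}$. The disjointness graph on pairs is the Petersen graph, which is connected. So $D=T$.

We may therefore assume that $h\ge q^{\varepsilon d}$. If $q$ is odd, then $|T|_2\le q^{O(d)}\le h^{O(1)}$, contradicting (5.1). So $q$ is even.

Put $m=\lfloor d/5\rfloor$. For $1\le j\le m$, a standard Levi subgroup contains a group of block unitriangular matrices with an arbitrary $j\times m$ block over $\mathbb F_q$. This gives an elementary abelian subgroup $R_j\le T$ of order $q^{jm}$. Its elements are represented on the natural module by matrices $x$ with $\operatorname{rank}(x-1)\le2j$.

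By (5.1), $h<q^{d^2/A}<q^{m^2}$. Choose $j$ minimal with $q^{jm}>h$. Then $q^{jm}\le hq^m\le h^{O(1)}$. By (2.3), some involution $t\in R_j$ has a fixed point. There are at most $q^{8jd}$ matrices of size $d\times d$ and rank at most $2j$ over $\mathbb F_{q^2}$. So (2.1) gives
$$|T:D|\le h|t^T|\le hq^{8jd}\le h^{O(1)}.$$

**Case 3: $T$ is of Lie type of bounded rank in odd characteristic.** Theorem D and (2.2) give $|T:D|=O(h^3)$.

**Case 4: $T$ is of Lie type of bounded rank over $\mathbb F_q$, with $q$ even.** By (5.1) we may assume $q>2h$. For each Sylow 2-subgroup $U$ we have $|Z(U)|\ge q$. Applying (2.2) twice gives
$$U\cap D\ne1\ \Longrightarrow\ |Z(U)\cap D|\ge q/h>2\ \Longrightarrow\ |U:U\cap D|\le h. \tag{5.2}$$

Suppose first that the twisted rank is at least 2. By connectivity of the building, any two Sylow 2-subgroups are joined by a chain in which consecutive terms $U,U'$ lie in a common proper parabolic subgroup $P$. For such terms, $Z(U)\le O_2(P)\le U'$. Since $|D|$ is even, (5.2) now shows that $|U:U\cap D|\le h$ for every Sylow 2-subgroup $U$. Equivalently, all orbits of a fixed $U$ have length at most $h$.

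Take $R\le U$ with $h<|R|\le2h$. Every point is fixed by an involution of $R$, so $|T:D|\le2h^2$.

If the twisted rank is 1, then $T$ is a Bender group. Choose $U$ with $U\cap D\ne1$. By (5.2), $Z\cap D$ contains at least $q/(2h)$ involutions.

If $D\not\le B$, then $U$ has more than $|U\cap D|\ge|U|/h$ conjugates under $D$. So $D$ contains at least $|U|q/(2h^2)$ involutions, and (2.1) gives $|T:D|\le4h^3$. If $D\le B$, then (2.1) gives $h\ge|B:D|/(2h)$. ∎

## 6. Proof of Theorem A when $H$ contains a four-group

Let $V\le H=G_\alpha$. We show that (1) or (2) holds. If $f=1$, then $n$ is odd, every involution fixes exactly one point, and (2) holds by Bender's theorem. So assume $f\ge2$.

### Reduction to a Bender group

Choose $N\trianglelefteq G$ maximal subject to $|N\cap H|$ being odd. By Lemma 2.1(b) and Corollary 3.2, the $N$-orbits have length at most $f^{O(1)}$.

Use bars for images in $G/N$, and put $h=f^9$. By Lemma 2.1, the action of $\bar G$ on the $N$-orbits is $h$-bounded, and the 2-part of its degree is at most $h$. Its stabilizer $\bar H$ contains a copy of $V$.

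Let $M$ be a minimal normal subgroup of $\bar G$. By maximality of $N$, the order of $M\cap\bar H$ is even. By Lemma 2.1(c), $M$ has at most $2h^9$ orbits. So (1) holds whenever
$$|M:M\cap\bar H|\le h^{O(1)}. \tag{6.1}$$

If $M$ is abelian, then it is a 2-group, and its orbits have length at most $h$.

Suppose next that $M=T_1\times\dots\times T_k$ with $k\ge2$ and $T_i\cong T$ non-abelian simple. The orbit lengths of a normal subgroup of $M$ divide the degree. So every $M_0\trianglelefteq M$ with $|M_0|_2>h$ contains an involution of $\bar H$. There are three cases.

- If $|T|_2>h$, then both $T_1$ and $T_2$ contain involutions of $\bar H$. Applying (2.2) to $T_2\times\dots\times T_k$ and to $T_1$ gives $|M:M\cap\bar H|\le h^2$.
- If $|M|_2\le h$, then Corollary 3.2 gives (6.1).
- Otherwise some product $M_0$ of simple factors satisfies $h<|M_0|_2\le h^2$. Let $M_1$ be the product of its $V$-conjugates, and write $M=M_1\times M_2$. Since $|M_1|_2\le h^8$, Corollary 3.2 gives $|M_1:M_1\cap\bar H|\le h^{O(1)}$. Since $M_2$ centralizes an involution of $M_0\cap\bar H$, we have $|M_2:M_2\cap\bar H|\le h$. Again (6.1) holds.

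So we may assume that $M=T$ is non-abelian simple. By Proposition 5.1, we may further assume that $T$ is a Bender group and that $D=T\cap\bar H$ has index at most $2h^2$ in $B=N_T(U)$.

### The exceptional configuration

The group $U$ is the only Sylow 2-subgroup of $T$ meeting $D$ non-trivially. So $\bar H$ normalizes $U$ and $Z=Z(U)$. Let $K\ge H$ be the preimage of $N_{\bar G}(U)$, and put $\Delta=\alpha^K$.

Then $\Delta$ is a block, and $G$ acts on its translates as $\bar G$ acts on the Sylow 2-subgroups of $T$. The induced group is $\bar G/C_{\bar G}(T)$, which has socle $T$ in its natural action. Moreover,
$$|\Delta|=|N:N\cap H|\cdot|\bar G:T\bar H|\cdot|B:D|\le f^{O(1)}.$$

Put $b=\max(h,|\Delta|)$, so that also $|B:D|\le b$. If $q\le b^3$, then $n\le b(q^3+1)\le f^{O(1)}$. So assume $q>b^3$. We show that every involution of $H$ has fixed point set exactly $\Delta$, which gives (2).

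The group $B$ is transitive on the $q-1$ hyperplanes of $Z$, that is, its subgroups of index 2. Hence
$$\text{every }D\text{-orbit on the hyperplanes of }Z\text{ has length at least }(q-1)/b>b. \tag{6.2}$$

*Step 1: $Z\le D$.* By (2.2), the $D$-invariant subgroup $Z\cap D$ has index at most $b$ in $Z$. It therefore lies in fewer than $b$ hyperplanes. By (6.2), it lies in none.

*Step 2: if $Y$ is the preimage of $Z$ in $H$, then every involution of $Y$ fixes $\Delta$ pointwise.* Let $E\cong Z$ be a Sylow 2-subgroup of $Y$. Since $Y=(H\cap N)E$ is normal in $H$, the Frattini argument gives $H=(H\cap N)N_H(E)$. By (6.2), all orbits of $N_H(E)$ on the hyperplanes of $E$ have length greater than $b$.

Consider the non-trivial irreducible constituents of the permutation character of $E$ on $\Delta$. Their kernels form an $N_H(E)$-invariant set of at most $b$ hyperplanes, which must be empty. So $E$ acts trivially on $\Delta$. By Sylow's theorem, so does every involution of $Y$.

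*Step 3: every involution $s\in H$ lies in $Y$.* Suppose $\bar s$ induces an outer automorphism of $T$. Suzuki groups have outer automorphism group of odd order. In the other cases, $C_T(\bar s)$ is $\mathrm{SL}_2(\sqrt q)$ if $T=\mathrm{SL}_2(q)$, and $\mathrm{SL}_2(q)$ if $T=\mathrm{PSU}_3(q)$ [AS, §19]. This group has no proper subgroup of index at most $h$, since $h<\sqrt q$. By (2.2), it lies in the solvable group $D$, a contradiction.

So $\bar s$ acts on $T$ as an element $z\in T$ with $z^2=1$. Since $z$ normalizes $U$, we have $z\in Z\le\bar H$. Now $\bar sz\in\bar H$ centralizes $T$ and has order at most 2. It fixes pointwise a $T$-orbit of length greater than $q>h$. So $\bar sz=1$, and $s\in Y$.

By Steps 2 and 3, every involution $s\in H$ fixes $\Delta$ pointwise. Since $\bar s\in Z$ normalizes only one Sylow 2-subgroup of $T$, the element $s$ fixes no other block. This proves (2). ∎

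## 7. Proof of Theorem A when $H$ contains no four-group

Now $H$ has non-trivial cyclic or generalized quaternion Sylow 2-subgroups, so its involutions are conjugate. Fix an involution $t\in H$. In this section $f$ denotes $\max(2,\operatorname{ifix}(G))$. We must show that the product in (3) is at most $f^{O(1)}$.

**Lemma 7.1.** *For every $N\trianglelefteq G$, the image of $C_H(t)$ has index at most $f^{O(1)}$ in $C_{G/N}(tN)$.*

*Proof.* Let $L=N\langle t\rangle$, and let $P$ be a Sylow 2-subgroup of $L$ containing $t$. The preimage of $C_{G/N}(tN)$ permutes the $L$-classes in $t^G\cap L$, and the stabilizer of $t^L$ is $NC_G(t)$. Since $|C_G(t):C_H(t)|\le f$, it suffices to bound the number of $P$-classes in $t^G\cap P$.

Let $A$ be maximal among the abelian normal subgroups of $P$ of exponent at most 4. By Alperin's theorem [Al], every involution of $C_P(A)$ lies in $A$. Put $E=\Omega_1(A)$. By (2.2), $|C_E(t)|\le2f$. Hence
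$$|A|\le|E|^2\le|C_E(t)|^4\le(2f)^4.$$

Let $s\in t^G\cap P$. The stabilizer in $C_P(s)$ of a fixed point of $s$ is cyclic or generalized quaternion, and has index at most $f$. So $s$ lies in a cyclic group $\langle x\rangle\le P$ of order at least $|C_P(s)|/(2f)$.

The cycle lengths of $x$ on $A$ divide $|A|$, so $x^{|A|}$ centralizes $A$. Thus if $|C_P(s)|>2f|A|$, then $s\in\langle x^{|A|}\rangle$, and so $s\in A$. On the other hand, at most $2f|A|$ classes of $P$ have centralizer of order at most $2f|A|$. So there are at most $(2f+1)|A|$ classes in all. ∎

Call a group **narrow** if its Sylow 2-subgroups are cyclic, dihedral (including four-groups) or generalized quaternion. Sections of narrow groups are narrow.

Let $Y$ be narrow. By the theorems of Burnside, Brauer–Suzuki [BS] and Gorenstein–Walter [GW], the group $Y/O_{2'}(Y)$ is either a 2-group or, modulo a centre of order at most 2, is $A_7$ or lies between $\mathrm{PSL}_2(u)$ and $\mathrm{P\Gamma L}_2(u)$ for some odd $u$. So $Y$ has at most one non-abelian composition factor. Also $|Y:O_{2'}(Y)|\le e^{O(1)}$, where $e$ is the largest element order in $Y$.

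Solvable subgroups of $S_m$ have order at most $3^m$ [DM, §5.8]. By the Pálfy–Wolf theorem, completely reducible solvable subgroups of $\mathrm{GL}_d(q)$ have order at most $q^{9d/4}$ [MW, §3]. Element orders in these two groups are at most $3^m$ and $q^d$ respectively. Hence, for narrow $Y$ and $q$ a power of the prime $p$,
$$Y\le S_m\ \Rightarrow\ |Y|\le2^{O(m)},\qquad Y\le\mathrm{PGL}_d(q)\ \Rightarrow\ |Y|_{p'}\le q^{O(d)}. \tag{7.1}$$

Let $\mathcal E$ be the set of groups $\mathrm{PSL}_2(q)$, $\mathrm{PSL}_3(q)$, $\mathrm{PSU}_3(q)$ with $q$ odd.

**Lemma 7.2.** *There is an absolute $\varepsilon>0$ with the following property. Let $T\notin\mathcal E$ be a non-abelian simple group with $|T|>1/\varepsilon$. Let $\tau\in\operatorname{Aut}(T)$ satisfy $\tau^2=1$, and let $Y\le C_T(\tau)$ be narrow. If $|C_T(\tau):Y|<|T|^\varepsilon$, then $\tau\ne1$, and $Y$ is non-solvable and contains a four-group.*

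*Proof.* We may assume that $|T|$ is large. If $T=A_m$, then $C_T(\tau)$ contains a copy of $A_{\lfloor m/3\rfloor}$, and (7.1) gives $|C_T(\tau):Y|\ge|T|^\varepsilon$.

For groups of Lie type we use the known centralizers of involutory automorphisms ([AS] and [GLS, Table 4.5.1 and §4.9]). If $T$ is classical of large dimension $d$ over $\mathbb F_q$, then $C_T(\tau)$ has a classical composition factor of dimension at least $d/10$ over a field of order at least $\sqrt q$, in the same characteristic $p$. Comparing $p'$-parts using (7.1) gives $|C_T(\tau):Y|\ge|T|^\varepsilon$.

So suppose the rank is bounded. Then $q$ is large and $|T|\le q^{O(1)}$.

If $q$ is even, choose a $\tau$-invariant Sylow 2-subgroup $U$ and put $E=\Omega_1(Z(U))$. Then $|C_E(\tau)|\ge|E|^{1/2}\ge\sqrt q$, while $|E\cap Y|\le4$. So $|C_T(\tau):Y|\ge\sqrt q/4\ge|T|^\varepsilon$.

Finally let $q$ be odd. We may assume $|C_T(\tau):Y|<\sqrt q$. The components of $C_T(\tau)$ are of Lie type over fields of order at least $\sqrt q$, and have no proper subgroups of index less than $\sqrt q$. So their product $L$ lies in $Y$. Since $T$ is not narrow, $\tau\ne1$.

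By the cited lists, $L$ is trivial only for $T=\mathrm{PSL}_2(q)$, and is a single group $\mathrm{SL}_2(u)$ only for $T=\mathrm{PSL}_3(q)$ or $\mathrm{PSU}_3(q)$. In every other case $L$ is non-solvable and contains a four-group. ∎

**Completion of the proof.** Let $\lambda(X)$ be the product of the orders of the non-abelian composition factors of $X$ that are not in $\mathcal E$. Let $h=f^{O(1)}$ be the bound in Lemma 7.1. We may assume that $G$ is not solvable. Let $R$ be its solvable radical, use bars for images in $G/R$, and let $M=T_1\times\dots\times T_k$ be the socle of $\bar G$.

Write $C_M(\bar t)=C_1\times\dots\times C_l$, with one factor for each orbit of $\bar t$ on the $T_i$. Thus $l\ge k/2$. Each $C_j$ is either $C_{T_i}(\bar t)$ for an invariant factor, or a diagonal copy of $T_i$ for an interchanged pair.

The group $Y=\overline{C_H(t)}\cap M$ is narrow and has index at most $h$ in $C_M(\bar t)$. Each $C_j$ has even order, so $C_M(\bar t)$ contains an elementary abelian group of order $2^l$. This meets $Y$ in at most four elements. Hence
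$$2^k\le(4h)^2. \tag{7.2}$$

Let $Y_j$ be the projection of $Y\cap(C_j\times\dots\times C_l)$ to $C_j$. The $Y_j$ are the factors of a normal series of $Y$. So they are narrow, at most one is non-solvable, and
$$\prod_j|C_j:Y_j|\le h.$$
Apply Lemma 7.2 to the $Y_j$, taking $\tau=1$ for diagonal factors. After omitting at most one $T_i$, on which $\bar t$ induces a non-trivial automorphism, the product of the orders of the $T_i\notin\mathcal E$ is at most $\varepsilon^{-k}h^{2/\varepsilon}$.

If a factor $T_i$ was omitted, then $t\notin R$. So $|H\cap R|$ is odd and $\bar H$ contains no four-group. Lemma 7.2 applied to $Y\cap T_i$ then gives $|T_i|\le\max(1/\varepsilon,h^{1/\varepsilon})$. By (7.2), we conclude that $\lambda(M)\le f^{O(1)}$.

Let $K\trianglelefteq G$ be the kernel of the action on $\{T_1,\dots,T_k\}$. The group $\bar K/M$ embeds in $\prod_i\operatorname{Out}(T_i)$, which is solvable. So $\lambda(K)=\lambda(M)$.

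Since $G/K\le S_k$, (7.1) and (7.2) show that the image of $C_H(t)$ in $G/K$ has order at most $f^{O(1)}$. By Lemma 7.1,
$$|C_{G/K}(tK)|\le f^{O(1)}.$$
If $t\in K$, this bounds $|G/K|$. Otherwise the Guralnick–Robinson inequality [GR, Theorem 1] gives $\lambda(G/K)\le|C_{G/K}(tK)|^4$. In either case
$$\lambda(G)=\lambda(K)\,\lambda(G/K)\le f^{O(1)}.$$
This is (3), and the proof of Theorem A is complete. ∎
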